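# The ultrametric main theorem without immediacy, and additive polynomials over maximal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuhlmann's Ultrametric Main Theorem says that an immediate map on a spherically complete space is surjective and preserves spherical completeness. We first extend it to a structure theorem for arbitrary maps. We then consider maps built from scalars and a hyperbolic endomorphism of a spherically complete field, such as the Frobenius. These maps always have spherically complete images, and the continuity condition can be deleted from the surjectivity criterion. In particular, over every maximal valued field, the image of every additive polynomial in several variables is spherically complete and has the optimal approximation property. This answers a question of Kuhlmann and a question of Anscombe and Kuhlmann.

## 1. Introduction

As in [K], ultrametrics take values in totally ordered sets and are written like valuations: the larger $u(x,y)$, the closer $x$ and $y$. Put
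$$B(x,y)=\{z: u(x,z)\ge u(x,y)\}.$$
A *ball* is a nonempty set $B$ that contains $B(x,y)$ whenever $x,y\in B$. Singletons and the whole space are balls. A *nest* is a nonempty chain of balls. A space is *spherically complete* if every nest has nonempty intersection. A subset $Z$ has the *optimal approximation property* if for every point $y$ the set $\{u(y,z):z\in Z\}$ has a maximum.

A valued field is spherically complete if and only if it is maximal [Ka]. Its cartesian powers carry the minimum valuation.

### 1.1 Known results

Let $f:(Y,u)\to(Y',u')$ be a map of nonempty ultrametric spaces. A point $z'\in Y'$ is an *attractor* if for every $y\in Y$ with $fy\ne z'$ there is $z\in Y$ such that

- **(AT1)** $u'(fz,z')>u'(fy,z')$;
- **(AT2)** $f(B(y,z))\subseteq B(fy,z')$.

The map $f$ is *immediate* if every point of $Y'$ is an attractor.

**Theorem K** (Kuhlmann [K, Theorems 1 and 2]). *Let $Y$ be spherically complete. Then every attractor lies in $f(Y)$. If $f$ is immediate, then $f$ is surjective, $Y'$ is spherically complete, and every ball around $fy$ is the image of a ball around $y$.*

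The first assertion was extended to partially ordered value sets by Prieß-Crampe and Ribenboim [PR], and to ball spaces by K. and F.-V. Kuhlmann [KK]. These extensions retain versions of both (AT1) and (AT2).

The continuity condition (AT2) is restrictive. It already fails for the linear bijection $(x,y)\mapsto(x,ty)$ of $k((t))^2$. It also limits the principal application of the preservation statement in [K], which concerns the following question.

> Let $K$ be a maximal valued field and let $f_1,\dots,f_n\in K[X]$ be additive polynomials. Is $f_1(K)+\dots+f_n(K)$ spherically complete [K, §1.2]? Does it at least have the optimal approximation property [K01, §1]?

Theorem K gives a positive answer when the sum is *pseudo-direct*. This means that for every nonzero $a$ in the sum there are $a_i\in f_i(K)$ with $v\sum a_i=\min va_i$ and $v(a-\sum a_i)>va$. For arbitrary sums, the optimal approximation property has been proved

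- for $\mathbb F_q((t))$, by van den Dries and Kuhlmann [DK];
- for tame fields of positive characteristic, which include the perfect maximal ones, by Durhan [Du];
- for extremal fields with $[K:K^p]<\infty$, by Anscombe and Kuhlmann [AK].

Tame fields are perfect, and the value group of an extremal field is divisible or a $\mathbb Z$-group [AKP; AK, Theorem 1.1]. To my knowledge, the question has remained open for general imperfect maximal fields.

### 1.2 New results

The first theorem contains Theorem K and makes no assumption on the map. Call $T\subseteq Y$ *tight* if $f$ is injective on $T$ and
$$f(B(x,y))\subseteq B(fx,fy)\qquad\text{for all }x,y\in T.$$
Singletons are tight. By Zorn's Lemma, every tight set lies in a maximal one. Write $\langle S\rangle$ for the smallest ball containing a nonempty set $S$.

**Theorem 1.** *Let $Y$ be spherically complete and let $f:Y\to Y'$ be any map.*

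(a) *For every maximal tight set $T$, the space $f(T)$ is spherically complete.*

(b) *The set of attractors is exactly $\bigcap_T f(T)$, where $T$ runs over the maximal tight sets.*

(c) *If $f$ is immediate, then $Y'$ is spherically complete. Moreover, for every $y\in Y$ there is a right inverse $g:Y'\to Y$ of $f$ such that $g(fy)=y$ and $f(\langle g(B')\rangle)=B'$ for every ball $B'$ of $Y'$.*

Part (c) lifts all balls of $Y'$ simultaneously and compatibly with inclusion.

The main result removes (AT2) altogether for a class of maps containing all additive polynomials. Let $(K,v)$ be a valued field with valuation ring $\mathcal O$ and value group $\Gamma$. Let $\sigma$ be a field endomorphism of $K$ with $\sigma^{-1}(\mathcal O)=\mathcal O$. It induces a strictly increasing endomorphism of $\Gamma$ by $\sigma(va)=v(\sigma a)$. Call $\sigma$ *hyperbolic* if one of the following holds:

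- **(H1)** $\sigma\gamma>\gamma$ for all $\gamma>0$;
- **(H2)** $\sigma(K)=K$, and $\sigma\gamma\ne\gamma$ for all $\gamma>0$.

The Frobenius of any valued field of characteristic $p$ satisfies (H1). For any field $k$, the Mahler operator $t\mapsto t^\rho$ on $k((t^{\mathbb R}))$, with $0<\rho\ne1$, satisfies (H2).

A *$\sigma$-affine form of order at most $d$* is an expression
$$h(x_1,\dots,x_n)=c+\sum_{l=1}^n\sum_{j=0}^d c_{lj}\,\sigma^j(x_l),\qquad c,c_{lj}\in K.$$
A map $K^n\to K^m$ is *$\sigma$-affine* if its coordinates are such forms. A *$\sigma$-system* is a possibly infinite family of conditions $h_i(x)\in B_i$. Here the $B_i$ are balls of $K$, and the $h_i$ are $\sigma$-affine forms in $x_1,\dots,x_n$ with a common bound on their orders.

**Theorem 2.** *Let $K$ be spherically complete and $\sigma$ hyperbolic. Let $Y\subseteq K^n$ be the nonempty solution set of a $\sigma$-system, for example $K^n$ or a product of balls. Let $f:K^n\to K^m$ be any $\sigma$-affine map.*

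(a) *The image $f(Y)$ is spherically complete and has the optimal approximation property in $K^m$.*

(b) *Let $z'\in K^m$. Then $z'\in f(Y)$ if and only if for every $y\in Y$ with $fy\neq z'$ there is $z\in Y$ satisfying (AT1).*

Thus, for these maps, (AT1) alone is necessary and sufficient for surjectivity. There is no restriction on the rank, the residue field or the degree $[K:\sigma K]$. Theorem 2 follows from a stronger compactness statement.

**Theorem 3.** *Let $K$ be spherically complete and $\sigma$ hyperbolic. If every finite part of a $\sigma$-system has a solution in $K^n$, then the whole system has one.*

**Corollary 4.** *Let $K$ be any maximal valued field and let $f_1,\dots,f_n\in K[X]$ be additive. Then $f_1(K)+\dots+f_n(K)$ is spherically complete and has the optimal approximation property.*

This answers both forms of the question above. Anscombe and Kuhlmann [AK, §1] also ask whether there is an imperfect non-extremal field in which the images of all additive polynomials have the optimal approximation property. By Corollary 4, an example is $\mathbb F_p((t^\Gamma))$ with $\Gamma=\mathbb Z\times\mathbb Z$ ordered lexicographically, since $\Gamma$ is neither divisible nor a $\mathbb Z$-group.

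To prove Theorem 3, we solve the system in an ultrapower and retract the solution to $K$. The retraction must be linear, must not decrease values, and must commute with $\sigma$. The obstruction to commuting with $\sigma$ lies in the target of an auxiliary map. That map turns out to be immediate for valuations whose weights lie in the value group of the ultrapower.

Section 7 shows that the reduction to pseudo-direct sums proposed in [K01] is impossible in general. It also shows that hyperbolicity, $\sigma$-affineness and the bound on the orders cannot be omitted.

## 2. Elementary facts

Two balls that meet are comparable, and $\langle S\rangle=\bigcup_{x,y\in S}B(x,y)$. We also use the following standard facts.

**(E1)** If $t,z$ lie in a ball not containing $x$, then $u(x,t)=u(x,z)$, so $B(x,t)=B(x,z)$. For arbitrary $x,t,z$ we have $B(x,z)\subseteq B(x,t)\cup B(t,z)$.

**(E2)** A nonempty subspace $Z\subseteq Y$ is spherically complete if and only if every nest of balls of $Y$, each meeting $Z$, has a common point in $Z$. Indeed, nonempty traces on $Z$ of balls of $Y$ are balls of $Z$, and $C=\langle C\rangle\cap Z$ for every ball $C$ of $Z$. Applying this to the nest $\{B(y,z):z\in Z\}$ shows that a spherically complete subspace has the optimal approximation property.

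**(E3)** A ball in a spherically complete space is spherically complete. In a finite product of ultrametric spaces with values in a common ordered set, equipped with the minimum ultrametric, every ball is a product of balls. Hence the product is spherically complete if its factors are [K, §2.2].

## 3. Proof of Theorem 1

If $T$ is tight and $B'$ is a ball meeting $f(T)$, put $C(B')=\langle T\cap f^{-1}(B')\rangle$. Tightness gives
$$f(C(B'))\subseteq B'. \tag{1}$$

**(a)** Let $\mathcal N$ be a nest of balls of $Y'$, each meeting $f(T)$. Suppose that $\bigcap\mathcal N$ misses $f(T)$. The balls $C(B')$, $B'\in\mathcal N$, form a nest, so they have a common point $z$. By (1), $fz\in\bigcap\mathcal N$. Thus $fz\notin f(T)$.

Let $x\in T$. Choose $B'\in\mathcal N$ with $fx\notin B'$, and choose $t\in T\cap f^{-1}(B')$. By (1), $x\notin C(B')$, while $t,z\in C(B')$. Applying (E1) in both spaces gives
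$$f(B(x,z))=f(B(x,t))\subseteq B(fx,ft)=B(fx,fz).$$
So $T\cup\{z\}$ is tight, contradicting maximality. By (E2), $f(T)$ is spherically complete.

**(b)** Let $z'$ be an attractor and $T$ a maximal tight set. By (a) and (E2), there is $t\in T$ for which $u'(ft,z')$ is maximal. Suppose that $ft\neq z'$, and choose $z$ satisfying (AT1) and (AT2) for $y=t$. For every $x\in T$,
$$u'(fz,z')>u'(ft,z')\ge u'(fx,z').$$
Hence $fz\ne fx$, and the ball $B(fx,fz)=B(fx,z')$ contains $ft$. By (E1), tightness and (AT2),
$$f(B(x,z))\subseteq B(fx,ft)\cup B(ft,z')\subseteq B(fx,fz).$$
Again $T\cup\{z\}$ is tight, a contradiction. So $z'\in f(T)$.

Conversely, let $z'\in\bigcap_Tf(T)$ and $fy\ne z'$. Choose a maximal tight set $T$ containing $y$, and $z\in T$ with $fz=z'$. Then (AT1) and (AT2) hold.

**(c)** Choose a maximal tight set $T$ containing $y$. By (b), $f$ maps $T$ bijectively onto $Y'$, which is spherically complete by (a). Let $g$ be the inverse bijection. Then $\langle g(B')\rangle=C(B')$, and its image is $B'$ by (1). ∎

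## 4. Valuation bases and ultrapowers

Let $F\subseteq E$ be valued fields. Nonzero elements $e_1,\dots,e_r\in E$ are *valuation independent* over $F$ if
$$v\Big(\sum_j a_je_j\Big)=\min_j v(a_je_j)\qquad\text{for all }a_j\in F.$$
A *valuation basis* of an $F$-subspace is a valuation independent basis. The following lemma is classical (cf. [B]).

**Lemma 5.** *Let $F$ be spherically complete and let $V\subseteq E$ be a finite-dimensional $F$-subspace. Every valuation independent tuple in $V$ extends to a valuation basis of $V$.*

*Proof.* The span $U$ of a valuation independent tuple $(e_j)$ is isometric to $\prod_j Fe_j$. It is therefore spherically complete by (E3). If $a\in V\setminus U$, choose an optimal approximation $b\in U$ of $a$ and put $e=a-b$. Then $v(e+y)\le ve$ for all $y\in U$, which forces $v(e+y)=\min\{ve,vy\}$. By scaling, the tuple remains valuation independent when $e$ is added. Repeat. ∎

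In the rest of this section and in Sections 5 and 6, $K$ is spherically complete and $\sigma$ is hyperbolic. Let $(L,v,\sigma)$ be an ultrapower of $(K,v,\sigma)$, with value group $\Delta\supseteq\Gamma$. By Łoś's theorem, the two structures satisfy the same first-order statements with parameters in $K$ and $\Gamma$. In particular, whichever of (H1), (H2) holds in $K$ also holds in $L$.

**Lemma 6.**

(a) *If $\gamma\in\Delta$ and $\sigma\gamma\in\Gamma$, then $\gamma\in\Gamma$.*

(b) *If $e_0,\dots,e_r\in L$ are valuation independent over $K$, then so are $\sigma e_0,\dots,\sigma e_r$.*

*Proof.* (a) Put $\delta=\sigma\gamma\in\Gamma$. The equation $\sigma X=\delta$ has a solution in $\Delta$, hence one in $\Gamma$. That solution is $\gamma$, since $\sigma$ is injective on $\Delta$.

(b) Let $a_0,\dots,a_r\in K$, not all zero. The subfield $\sigma K$ is isomorphic to $K$ as a valued field, so it is spherically complete. By Lemma 5, the $\sigma K$-span of the $a_j$ has a valuation basis $\theta_1,\dots,\theta_s$ over $\sigma K$. Thus
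$$v\Big(\sum_l\theta_l\,\sigma z_l\Big)=\min_l\big(v\theta_l+\sigma(vz_l)\big) \tag{2}$$
for all $z_l\in K$. By Łoś's theorem, (2) holds for all $z_l\in L$.

Write $a_j=\sum_l\theta_l\,\sigma(b_{jl})$ with $b_{jl}\in K$. Then
$$\sum_ja_j\,\sigma e_j=\sum_l\theta_l\,\sigma\Big(\sum_jb_{jl}e_j\Big).$$
By (2) and the independence of the $e_j$, this element has value
$$\min_{j,l}\big(v\theta_l+\sigma(vb_{jl})+\sigma(ve_j)\big)=\min_j\big(va_j+v(\sigma e_j)\big).$$
The last equality is (2) applied to each $a_j$. ∎

## 5. A retraction that commutes with $\sigma$

Without its last condition, the next proposition is an instance of the non-archimedean Hahn–Banach theorem, which goes back to Ingleton [I].

**Proposition 7.** *Let $V\subseteq L$ be a finite-dimensional $K$-subspace containing $1$, and let $W$ be the $K$-span of $V\cup\sigma V$. There is a $K$-linear map $\pi:W\to K$ such that*
$$\pi(1)=1,\qquad v\pi(a)\ge va\quad(a\in W),\qquad \pi(\sigma a)=\sigma\pi(a)\quad(a\in V).$$

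*Proof.* We may assume $V\ne K$. By Lemma 5, choose a valuation basis $e_0=1,e_1,\dots,e_r$ of $V$, and extend it to a valuation basis $e_0,\dots,e_N$ of $W$. Put $\gamma_j=ve_j\in\Delta$.

We use the following direct consequence of valuation independence.

> $(*)$ Let $\lambda:W\to K$ be linear and $\beta\in\Delta$. If $v\lambda(a)\ge va+\beta$ holds for all members $a$ of some valuation basis of $W$, then it holds for all $a\in W$.

**Step 1: a retraction that commutes with $\sigma$ to first order.** Write
$$\sigma e_i=\sum_{j=0}^Na_{ij}e_j\qquad(1\le i\le r,\ a_{ij}\in K).$$
Valuation independence gives $v(a_{ij}e_j)\ge\sigma\gamma_i$.

Let $J=\{j:\gamma_j\in\Gamma\}$; note that $0\in J$. If $i\in J$ and $j\notin J$, the last inequality is strict, since equality would put $\gamma_j$ in $\Gamma$. So $(e_0,\dots,e_N)$ solves the finite system
$$
\begin{aligned}
X_0&=1,\\
\sigma X_i&=\textstyle\sum_ja_{ij}X_j &&(1\le i\le r),\\
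vX_j&=\gamma_j &&(j\in J),\\
v(a_{ij}X_j)&>\sigma\gamma_i &&(1\le i\le r,\ i\in J,\ j\notin J).
\end{aligned}
$$
All parameters of this system lie in $K$ or $\Gamma$. Hence it has a solution $(c_0,\dots,c_N)$ in $K$.

Define a linear map $\pi_0:W\to K$ by $\pi_0(e_j)=c_j$ for $j\in J$ and $\pi_0(e_j)=0$ for $j\notin J$. Then $\pi_0(1)=1$, and $v\pi_0(a)\ge va$ on $W$ by $(*)$. Put
$$\varepsilon_i=\pi_0(\sigma e_i)-\sigma\pi_0(e_i)\in K.$$
We claim that
$$v\varepsilon_i>\sigma\gamma_i\qquad(1\le i\le r). \tag{3}$$

If $i\in J$, then
$$\varepsilon_i=\sum_{j\in J}a_{ij}c_j-\sigma c_i=-\sum_{j\notin J}a_{ij}c_j,$$
and (3) follows from the last line of the system.

If $i\notin J$, then $\varepsilon_i=\pi_0(\sigma e_i)$, so $v\varepsilon_i\ge\sigma\gamma_i$. Equality is impossible, because $\varepsilon_i\in K$ while $\sigma\gamma_i\notin\Gamma$ by Lemma 6(a). This proves (3).

**Step 2: an immediate map.** For a linear map $\lambda:W\to K$ with $\lambda(1)=0$, and for $b\in K^r$, define values in $\Delta\cup\{\infty\}$ by
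$$w\lambda=\min_{1\le j\le N}\big(v\lambda(e_j)-\gamma_j\big),\qquad w'b=\min_{1\le i\le r}\big(vb_i-\sigma\gamma_i\big).$$
Consider the valued groups
$$P=\{\lambda:\lambda(1)=0,\ w\lambda>0\},\qquad Q=\{b\in K^r:w'b>0\}.$$
The group $P$ is a ball in a product of $N$ copies of $K$, each with its valuation shifted by a constant. So $P$ is spherically complete by (E3).

Define additive maps $A,S:P\to K^r$ by
$$A\lambda=\big(\lambda(\sigma e_i)\big)_{1\le i\le r},\qquad S\lambda=\big(\sigma\lambda(e_i)\big)_{1\le i\le r}.$$
By $(*)$ and the definitions,
$$w'(A\lambda)\ge w\lambda,\qquad w'(S\lambda)\ge\sigma(w\lambda). \tag{4}$$
Put $\tau(\alpha)=\min\{\alpha,\sigma\alpha\}$. This function is increasing and is positive on positive values. Hence $\Phi=A-S$ maps $P$ into $Q$, and
$$w'(\Phi\lambda)\ge\tau(w\lambda). \tag{5}$$

Let $0\ne b\in Q$ and $\beta=w'b$. We construct $\mu\in P$ with
$$w'(b-\Phi\mu)>\beta\qquad\text{and}\qquad\tau(w\mu)\ge\beta. \tag{6}$$

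*Case $\sigma\beta>\beta$.* By Lemma 6(b) and Lemma 5, the tuple $1,\sigma e_1,\dots,\sigma e_r$ extends to a valuation basis of $W$. Let $\mu$ send $\sigma e_i$ to $b_i$ for $1\le i\le r$, and all other members of this basis to $0$. By $(*)$, $w\mu\ge\beta$. So $\mu\in P$ and $\tau(w\mu)\ge\tau(\beta)=\beta$. Since $A\mu=b$, (4) gives
$$w'(b-\Phi\mu)=w'(S\mu)\ge\sigma\beta>\beta.$$

*Case $\sigma\beta\le\beta$.* Then (H1) fails, so (H2) holds. Thus $\sigma$ is bijective on $K$ and on $\Delta$, and $\sigma\beta<\beta$. Put $\mu(e_i)=-\sigma^{-1}(b_i)$ for $1\le i\le r$, and $\mu(e_j)=0$ for all other $j$. Then $w\mu=\sigma^{-1}\beta>\beta$. So $\mu\in P$ and $\tau(w\mu)=\beta$. Since $S\mu=-b$, (4) gives
$$w'(b-\Phi\mu)=w'(A\mu)\ge w\mu>\beta.$$

This proves (6). Now let $\lambda\in P$ and $z'\in Q$ with $\Phi\lambda\ne z'$. Choose $\mu$ as in (6) for $b=z'-\Phi\lambda$. The first inequality of (6) is (AT1) for the points $y=\lambda$ and $z=\lambda+\mu$. If $\nu\in B(\lambda,\lambda+\mu)$, then (5) and (6) give
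$$w'(\Phi\nu-\Phi\lambda)\ge\tau(w(\nu-\lambda))\ge\tau(w\mu)\ge\beta.$$
This is (AT2). Hence $\Phi:P\to Q$ is immediate, and it is surjective by Theorem 1.

**Step 3: correction.** By (3), $\varepsilon=(\varepsilon_1,\dots,\varepsilon_r)$ lies in $Q$. Choose $\lambda\in P$ with $\Phi\lambda=-\varepsilon$, and put $\pi=\pi_0+\lambda$. Then $\pi(1)=1$, and $v\pi(a)\ge va$ on $W$ by $(*)$. For $1\le i\le r$,
$$\pi(\sigma e_i)-\sigma\pi(e_i)=\varepsilon_i+(\Phi\lambda)_i=0.$$
Also $\pi(\sigma e_0)=1=\sigma\pi(e_0)$. The maps $\pi\circ\sigma$ and $\sigma\circ\pi$ are both $\sigma$-semilinear on $V$ and agree on a basis. Hence they agree on $V$. ∎

## 6. Proofs of Theorems 2 and 3 and Corollary 4

*Proof of Theorem 3.* Let the conditions be $h_i(x)\in B_i$, with all orders at most $d$, where $d\ge1$. The sets $h_i^{-1}(B_i)\subseteq K^n$ have the finite intersection property. So they all belong to some ultrafilter $\mathcal U$ on the set $K^n$.

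Let $L$ be the ultrapower of $K$ by $\mathcal U$. Let $\xi_l\in L$ be the class of the $l$-th coordinate function, and put $\xi=(\xi_1,\dots,\xi_n)$. Then $h_i(\xi)$ is the class of the function $y\mapsto h_i(y)$.

Let $V$ be the $K$-span of $1$ and the elements $\sigma^j\xi_l$ with $0\le j<d$ and $1\le l\le n$. Take $\pi$ from Proposition 7, and define $x\in K^n$ by $x_l=\pi(\xi_l)$. By induction, $\pi(\sigma^j\xi_l)=\sigma^jx_l$ for $j\le d$. Hence $\pi(h_i(\xi))=h_i(x)$ for every $i$.

Fix $i$ and choose $b\in B_i$. Then
$$v(h_i(x)-b)=v\pi\big(h_i(\xi)-b\big)\ge v\big(h_i(\xi)-b\big).$$
By Łoś's theorem, $v(h_i(x)-b)\ge v(h_i(y)-b)$ for $\mathcal U$-almost all $y\in K^n$. Also $h_i(y)\in B_i$ for almost all $y$. For a point $y$ with both properties,
$$h_i(x)\in B(b,h_i(y))\subseteq B_i .$$
So $x$ solves the whole system. ∎

*Proof of Theorem 2.* (a) Let $\mathcal N$ be a nest of balls of $K^m$, each meeting $f(Y)$. By (E3), each $B'\in\mathcal N$ is a product of balls of $K$. So the conditions defining $Y$, together with the conditions $f(x)\in B'$ for $B'\in\mathcal N$, form a $\sigma$-system.

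Every finite part of this system is solvable, because the smallest of finitely many members of $\mathcal N$ meets $f(Y)$. Theorem 3 gives $x\in Y$ with $f(x)\in\bigcap\mathcal N$. Now apply (E2).

(b) If $z'=fz$ with $z\in Y$, then this $z$ satisfies (AT1) whenever $fy\ne z'$. Conversely, by (a) choose $y\in Y$ for which $v(fy-z')$ is maximal. No $z\in Y$ satisfies (AT1) for this $y$, so $fy=z'$. ∎

*Proof of Corollary 4.* In characteristic $0$, additive polynomials are linear, so the sum is $0$ or $K$. In characteristic $p$, let $\sigma$ be the Frobenius. The map $x\mapsto\sum_i f_i(x_i)$ is $\sigma$-affine, and Theorem 2 applies with $Y=K^n$. ∎

## 7. Examples

### 7.1 No reduction to pseudo-direct sums

Kuhlmann [K01, §1] proposed proving the optimal approximation property by rewriting every sum $\sum f_i(K)$ as a pseudo-direct sum of images of other additive polynomials. In [K01, §2] he asked whether some sum has the optimal approximation property but admits no such representation. By Corollary 4, the following is such a sum.

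**Proposition 8.** *Let $k$ be the separable closure of $\mathbb F_p(s)$, let $K=k((t))$, and put*
$$f(x,y)=(y^p+sx^p+x)^p+tx,\qquad H=f(K^2).$$
*Then $H$ is not a pseudo-direct sum $g_1(K)+\dots+g_m(K)$ with additive $g_i\in K[X]$. Moreover, no additive polynomial in any number $m$ of variables induces an immediate map $K^m\to H$.*

*Proof.* For a subgroup $G\subseteq K$, let $G^{(1)}\subseteq k$ be the group of residues of the elements $a/t$ with $a\in G$ and $va\ge1$.

If $\alpha=\min\{vx,vy\}<0$, then $vf(x,y)=p^2\alpha<0$, because $s\notin k^p$. If $x,y\in\mathcal O$, then $vf(x,y)\ge1$ exactly when $v(y^p+sx^p+x)\ge1$. In that case $f(x,y)\equiv tx \pmod{t^2}$. Hence
$$H^{(1)}=\{a\in k: a+sa^p\in k^p\}.$$
This group is infinite, since the separable polynomial $sX^p+X-b$ has a root in $k$ for every $b\in k^p$.

Next, $H^{(1)}$ does not contain $q(k)$ for any nonzero additive $q\in k[X]$. Suppose it did. Apply the derivation $D=d/ds$ to $q(a)+sq(a)^p\in k^p$, for $a\in k^p$. This gives $q^D(a)+q(a)^p=0$, where $q^D$ is obtained by differentiating the coefficients of $q$. Since $k^p$ is infinite, $q^D+q^p=0$ as a polynomial. This is impossible by degrees.

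Now let $g\in K[X]$ be nonzero and additive with $g(K)\subseteq H$. We show that $g(K)^{(1)}$ is finite. Put $E=\{a\in K:vg(a)\ge1\}$, and let $N$ be the least integer with $g(t^NX)\in t\mathcal O[X]$. Then $t^N\mathcal O\subseteq E$.

For $j<N$, divide $g(t^jX)$ by a coefficient of least value and reduce modulo $t$. The result is a nonzero polynomial. It vanishes at the residue of $a/t^j$ for every $a\in E\cap t^j\mathcal O$. So $(E\cap t^j\mathcal O)/(E\cap t^{j+1}\mathcal O)$ is finite. The values of elements of $E$ are bounded below, so $E/t^N\mathcal O$ is finite.

The reduction $q$ of $g(t^NX)/t$ is additive and satisfies $q(k)\subseteq H^{(1)}$. Hence $q=0$. It follows that $g(K)^{(1)}$ is a quotient of $E/t^N\mathcal O$, and so is finite.

If $H=\sum g_i(K)$ were pseudo-direct, then $H^{(1)}=\sum g_i(K)^{(1)}$ would be finite. This proves the first assertion.

Finally, suppose $g=\sum g_i(X_i):K^m\to H$ is immediate. Then it is surjective. For $0\ne a\in H$, the attractor conditions at $y=0$ give $z\in K^m$ with $v(a-g(z))>va$ and $g(B(0,z))\subseteq B(0,a)$. Each vector $(0,\dots,z_i,\dots,0)$ lies in $B(0,z)$, so $vg_i(z_i)\ge va=vg(z)$. Thus the sum is pseudo-direct, contradicting the first assertion. ∎

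### 7.2 Hyperbolicity cannot be omitted

Choose real numbers $1>\gamma_1>\gamma_2>\dots>0$ such that $1,\gamma_1,\gamma_2,\dots$ are linearly independent over $\mathbb Q$. Let $\Gamma$ be the group generated by $1$ and the $\gamma_n$, and let $K=k((t^\Gamma))$ for any field $k$. Define a homomorphism $\chi:\Gamma\to1+tk[[t]]$ by $\chi(1)=1$ and $\chi(\gamma_n)=1+t^n$. Put
$$\sigma\Big(\sum c_\gamma t^\gamma\Big)=\sum c_\gamma\,\chi(\gamma)\,t^\gamma .$$
This is well defined: if $S$ is well ordered, then so is $S+\mathbb Z_{\ge0}$, and each of its elements has only finitely many such representations. The map $\sigma$ is a value-preserving automorphism of $K$, and its inverse is given by $\chi^{-1}$.

The map $f=\sigma-\mathrm{id}$ acts separately on the parts of a series supported on the different cosets of $\mathbb Z$. On the coset $\gamma_n+\mathbb Z$ it is multiplication by $t^n$. Hence
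$$z'=\sum_{n\ge1}t^{\gamma_n+n}=\lim_{n\to\infty}f(t^{\gamma_1}+\dots+t^{\gamma_n}),$$
so (AT1) can always be satisfied for $z'$. But a preimage of $z'$ would have every $\gamma_n$ in its support, which would then not be well ordered. So both parts of Theorem 2 fail for this $\sigma$. In particular, (AT2) cannot be deleted from Theorem K for general additive maps.

### 7.3 General polynomial maps are not allowed

The following is a variant of a well-known example (cf. [AKP]). Over $\mathbb F_p((t))$, the polynomial $x^p+t(xy-1)^p$ has no zero. It takes the value $t^{pn}$ at $(t^n,t^{-n})$. So its image is not even closed.

### 7.4 The orders in Theorem 3 must be bounded

Let $k=\mathbb F_p(s)$ and $K=k((t))$, and let $\sigma$ be the Frobenius. Define $\sigma$-affine forms in two variables by
$$h_0=x,\qquad h_1=y,\qquad h_{i+2}=(h_i-s-h_{i+1}^p)/t.$$
The conditions $h_i\in\mathcal O$ for $i\le M+1$ have a common solution. To see this, put $z_M=z_{M+1}=0$, define $z_i=s+z_{i+1}^p+tz_{i+2}$ downwards, and take $(x,y)=(z_0,z_1)$.

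A solution of all the conditions $h_i\in\mathcal O$ would give residues $a_i\in k$ with $a_i=s+a_{i+1}^p$. Then
$$a_0=s+s^p+\dots+s^{p^{n-1}}+a_n^{p^n}\qquad\text{for all }n\geq 1.$$
Hence $a_0-a_0^p-s\in\bigcap_nk^{p^n}=\mathbb F_p$. This is impossible, since $a_0-a_0^p$ cannot have a simple pole at $s=\infty$.
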